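\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{Liouville first passage percolation: a short proof that the geodesic length exponent exceeds 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each vertex $v$ of a planar box of side length $N$ the weight $e^{\gamma\eta(v)}$, where $\eta$ is a discrete Gaussian free field. Ding and Zhang proved that for small $\gamma>0$, with probability tending to 1, every geodesic between macroscopically separated vertices has more than $N^{1+\alpha}$ vertices, for some $\alpha(\gamma)>0$. We give a short, self-contained proof. It uses neither a bound on the distance exponent nor any tightness result, and it applies to every $\gamma>0$. We also give a short proof of their companion theorem on the values of the field along paths of nearly linear length.
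\end{abstract}

\section{Introduction}

Write $V_N=[0,N]^2\cap\Z^2$ and $V_{3N}=[-N,2N]^2\cap\Z^2$. Let $\eta$ be the discrete Gaussian free field (DGFF) in $V_{3N}$, that is, the centered Gaussian field whose covariance is the Green function of simple random walk killed on the boundary of $V_{3N}$. Given $\gamma>0$, a nearest-neighbor path $P$ has weight
$$
w(P)=\sum_{z\in P}e^{\gamma\eta(z)}.
$$
Among the paths in $V_N$ from $x$ to $y$ there is almost surely a unique lightest one. It is the geodesic ${\rm Geo}_{N,x,y}$ of Liouville first passage percolation (FPP). We write $|P|$ for the number of vertices of $P$, and $\|\cdot\|$ for the Euclidean norm.

\begin{theorem}\label{thm.geo}
For every $\gamma>0$ there is $\alpha=\alpha(\gamma)>0$ such that, for all $\kappa\in(0,1)$,
$$
\lim_{N\to\infty}\P\Big(|{\rm Geo}_{N,x,y}|>N^{1+\alpha}\ \text{ for all }x,y\in V_N\text{ with }\|x-y\|\ge\kappa N\Big)=1 .
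$$
\end{theorem}

For small $\gamma$ this is the main result of Ding and Zhang \cite[Theorem 1.1]{DZ}. Their proof has three parts: an upper bound on the distance exponent \cite{DG}, a diameter estimate from the work \cite{DD} on scaling limits, and a theorem on the field along short paths. We need none of them. The last one is of interest in itself, so we reprove it as well. Call the distance $\|P\|$ between the endpoints of $P$ its \emph{span}, and let $\mathcal P_{\kappa,\alpha}$ be the set of paths in $V_N$ with $\|P\|\ge\kappa N$ and $|P|\le N^{1+\alpha}$.

\begin{theorem}\label{thm.field}
For every $\delta\in(0,1)$ there is $\alpha=\alpha(\delta)>0$ such that, for all $\kappa\in(0,1)$,
$$
\lim_{N\to\infty}\P\Big(\big|\{z\in P:|\eta(z)|\le15\sqrt\delta\log N\}\big|\ge\tfrac14\kappa N\ \text{ for all }P\in\mathcal P_{\kappa,\alpha}\Big)=1 .
$$
\end{theorem}

This contains \cite[Theorem 1.2]{DZ}, which is one-sided and has $\frac18$ in place of $\frac14$. The proof of Theorem~\ref{thm.geo} is complete at the end of Section~\ref{sec.geo}. Section~\ref{sec.field} serves only for Theorem~\ref{thm.field}.

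\subsection{Related works}

Aizenman and Burchard \cite{AB} showed that a random curve has dimension larger than 1 if the probability that it crosses many well-separated rectangles decays exponentially in their number. Our proof of Theorem~\ref{thm.geo} follows their scheme, including the way rectangles are extracted from nested straight pieces of the curve. The tree in Section~\ref{sec.tree}, with its tame and untamed nodes and its uniform measure, is a simplified form of the tree in \cite{DZ}.

The closest work is that of Fan and Goswami \cite{FG}. They applied \cite{AB} to Liouville quantum gravity, and to Liouville FPP for a mollified continuum field, for all values of the parameter. From them we take the idea of blocking geodesics by a light circuit produced with a Cameron--Martin shift, an argument they trace to \cite{MQ}; see \cite{CC} for a recent use. Their estimate at a single scale rests on the theory of the limiting metric. Their estimate for many regions, which is weaker than exponential, requires a joint analysis of the harmonic extensions in all the regions. Our simplification lies in these two steps, Propositions~\ref{prop.block} and~\ref{prop.dec} below.

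Circuits built from rotated copies of one crossing are classical in percolation, and appear for level sets of the DGFF in \cite{GZ}. Quantiles of crossing weights are a main tool in \cite{DD}. Lemma~\ref{lem.holder} is a known form of the Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP}.

\subsection{Notation and parameters}

We write $B(z,r)$ for the closed Euclidean disc, $\Lambda(z,s)=z+[-s,s]^2$, and $u^\perp$ for $u$ rotated by a right angle. A \emph{box} is a set $\Lambda(z,s)$ with $z\in\Z^2$ and $s$ a positive integer. Sums and maxima over a box, its boundary or a rectangle run over lattice points. Let $V_{2N}=[-N/2,3N/2]^2\cap\Z^2$.

A self-avoiding lattice path is viewed as a curve of unit speed, and an \emph{arc} is its restriction to a closed time interval. The weight of an arc is the sum of the weights of the lattice points on it. Two arcs of a path are \emph{non-overlapping} if their time intervals have disjoint interiors.

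The letters $c,C$ denote positive universal constants, which may change from line to line. The integer $K$ is always larger than a suitable universal constant, and will finally be chosen in terms of $\gamma$ or $\delta$ alone. We take $N$ large in terms of $K$ and $\kappa$, and define $\alpha$ and the integer $m$ by
$$
\alpha=K^{-4},\qquad K^{m+1}\le\kappa N<K^{m+2}.
$$

\subsection{Outline of the proof}

A path in $\mathcal P_{\kappa,\alpha}$ contains $m$ nested arcs, each about $K$ times smaller than the previous one, of which at least half are nearly straight. After rounding, there are at most $K^{10m}$ possible positions for these arcs. Each position forces the path to cross $cKm$ specified, separated rectangles \emph{in the long direction}.

A rectangle can be surrounded by a circuit made of long crossings of congruent rectangles. To compare this circuit with a long crossing of the central rectangle, we therefore only have to compare identically distributed random variables, and we need to know nothing about their law. This shows that each rectangle is closed to geodesics with probability at least $p(\gamma)>0$.

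These events depend on the increments of $\eta$ in disjoint boxes. We show that for all such events, whatever the sizes of the boxes, the probability of an intersection is at most a fixed power of the product of the probabilities. Each position thus has probability at most $(1-p)^{cKm}$, which beats $K^{10m}$ when $K$ is large.

\section{Preliminaries on the DGFF}

\subsection{Standard facts}

Extend $\eta$ by zero to $\Z^2$. Let $\mathcal H$ be the space of functions on $\Z^2$ that vanish outside $(-N,2N)^2$, and let $\En(f)=\frac14\sum(f(x)-f(y))^2$, the sum being over unoriented edges. The density of $\eta$ on $\mathcal H$ is proportional to $e^{-\En/2}$. Hence every linear functional $\ell$ satisfies
\begin{equation}\label{eq.var}
\Var\ell(\eta)=\sup\{\ell(f)^2:\ f\in\mathcal H,\ \En(f)\le1\}.
\end{equation}
For $f\in\mathcal H$, the density of the law of $\eta+f$ with respect to that of $\eta$ has second moment $e^{\En(f)}$. By the Cauchy--Schwarz inequality,
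\begin{equation}\label{eq.CM}
\P(\eta\in A)\ge e^{-\En(f)}\,\P(\eta+f\in A)^2\qquad\text{for all Borel sets }A\subseteq\mathcal H.
\end{equation}

We use two textbook estimates on simple random walk (see \cite[Sections 4.4, 4.6 and 8.1]{LL}). The first is
\begin{equation}\label{eq.green}
\Big|\E\,\eta(x)\eta(y)-\frac2\pi\log\frac N{1+\|x-y\|}\Big|\le C\qquad\text{for all }x,y\in V_{2N}.
\end{equation}
The second says that for a box $\Lambda(z,s)$ and a walk started at $x\in\Lambda(z,4s/5)$,
\begin{equation}\label{eq.hm}
\P_x\big(\text{the walk first hits }\partial\Lambda(z,s)\text{ at }y\big)\le C/s\qquad\text{for all }y.
\end{equation}
Finally, we use the Markov property. If $\Lambda\subseteq[-N,2N]^2$ is a box and $H$ is the discrete harmonic extension of $\eta|_{\partial\Lambda}$ to $\Lambda$, then $\eta-H$ is a DGFF in $\Lambda$, independent of the values of $\eta$ outside the interior of $\Lambda$.

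\subsection{Decoupling in disjoint boxes}

\begin{prop}\label{prop.dec}
There is a universal $q\ge1$ with the following property. Let $D_i=\Lambda(z_i,s_i)$, $1\le i\le n$, be disjoint boxes with $\Lambda(z_i,3s_i)\subseteq[-N,2N]^2$. Let $A_i$ be an event determined by the increments $\eta(x)-\eta(y)$, $x,y\in D_i$. Then
$$
\P(A_1\cap\dots\cap A_n)\le\prod_{i=1}^n\P(A_i)^{1/q}.
$$
\end{prop}

We deduce this from the next lemma, whose standard heat-flow proof is short enough to include.

\begin{lemma}\label{lem.holder}
Let $X_1,\dots,X_n$ be jointly Gaussian centered vectors and $q\ge1$. Suppose that $\Var(\sum_iv_i\cdot X_i)\le q\sum_i\Var(v_i\cdot X_i)$ for all vectors $v_i$. Then $\P(X_i\in A_i\text{ for all }i)\le\prod_i\P(X_i\in A_i)^{1/q}$ for all Borel sets $A_i$.
\end{lemma}

\begin{proof}
Realize $(X_i)$ as the value at time 1 of a Brownian motion $(X_i(t))$, with covariance matrix $\Sigma=(\Sigma_{ij})$ and filtration $\mathcal F_t$. For $\varepsilon>0$, let $M_i(t)=\varepsilon+\P(X_i(1)\in A_i\mid\mathcal F_t)$. For $t<1$ this martingale is a smooth function of $(t,X_i(t))$, so $dM_i=M_i\,v_i\cdot dX_i$ for an adapted process $v_i$. By It\^o's formula, the drift of $Y=\prod_iM_i^{1/q}$ is
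$$
\frac{Y}{2q^2}\Big(\sum_{i,j}v_i\cdot\Sigma_{ij}v_j-q\sum_iv_i\cdot\Sigma_{ii}v_i\Big)\le0 .
$$
Since $Y$ is bounded and continuous on $[0,1]$, we get $\E Y(1)\le Y(0)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.dec}]
Let $f\in\mathcal H$, let $\bar f_i$ be its mean on $D_i$, and let $\En_i(f)$ be the part of $\En(f)$ that comes from edges in $D_i$. Extend $f-\bar f_i$ from $D_i$ to $\Lambda(z_i,3s_i)$ by reflections in the sides of $D_i$. Multiply it by a $(1/s_i)$-Lipschitz cutoff with values in $[0,1]$, equal to 1 on $D_i$ and to 0 outside the interior of $\Lambda(z_i,3s_i)$. The resulting function $f_i\in\mathcal H$ has the same increments as $f$ in $D_i$. By the Poincar\'e inequality in a box,
$$
\En(f_i)\le C\En_i(f)+Cs_i^{-2}\sum_{x\in D_i}(f(x)-\bar f_i)^2\le q\,\En_i(f)
$$
for a universal $q\ge1$. Also $\sum_i\En_i(f)\le\En(f)$, because the boxes are disjoint.

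Let $\ell_i$ be any linear combination of increments in $D_i$, and let $\sigma_i^2=\Var\ell_i(\eta)$. By \eqref{eq.var},
$$
\Big|\sum_i\ell_i(f)\Big|=\Big|\sum_i\ell_i(f_i)\Big|\le\sum_i\sigma_i\,\En(f_i)^{1/2}\le\Big(q\sum_i\sigma_i^2\Big)^{1/2}\En(f)^{1/2}.
$$
Using \eqref{eq.var} again, we get $\Var(\sum_i\ell_i(\eta))\le q\sum_i\sigma_i^2$. So Lemma~\ref{lem.holder} applies, with $X_i$ the vector of increments in $D_i$.
\end{proof}

\section{The tree of a path}\label{sec.tree}

This section is deterministic, and all arcs in it belong to paths in $V_N$.

\subsection{Construction of the tree}

Let $Q$ be an arc from $x$ to $y$. If $\|Q\|\ge dr$, where $d$ is a positive integer and $r>0$, then $Q$ contains $d$ non-overlapping arcs of span $r$. Indeed, for $0\le k<d$, start when $Q$ first reaches distance $kr$ from $x$, and stop when it first reaches distance $r$ from this starting point. By the triangle inequality, we stop no later than the time when $Q$ first reaches distance $(k+1)r$ from $x$. We call these arcs \emph{radial pieces} of $Q$.

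Let $L=\|Q\|>0$ and $r=L/K$. We call $Q$ \emph{tame} if it stays within distance $3r$ of the segment $[x,y]$, and \emph{untamed} otherwise.

\begin{lemma}\label{lem.children}
An untamed arc $Q$ begins with $K$ consecutive arcs of span $r'=(1+K^{-2})r$.
\end{lemma}

\begin{proof}
Let $x_0=x$, and let $x_{k+1}$ be the first point of $Q$ after $x_k$ at distance $r'$ from $x_k$, as long as there is one. Suppose that the last of these points is $x_j$, with $j<K$. Then $\|x_j-y\|<r'$, so
$$
\|x-x_k\|+\|x_k-y\|\le Kr'=(1+K^{-2})L\qquad\text{for all }k\le j .
$$
Thus the $x_k$ lie in an ellipse with foci $x$ and $y$. Its minor semi-axis is $\frac r2\sqrt{2+K^{-2}}$, and it extends $r/(2K)$ beyond each focus, so it lies within distance $r$ of $[x,y]$. Every point of $Q$ is within distance $r'\le2r$ of some $x_k$. Hence $Q$ is tame, a contradiction.
\end{proof}

The \emph{children} of a tame arc are its $K$ radial pieces of span $r$. The children of an untamed arc are the $K$ arcs in Lemma~\ref{lem.children}. In both cases their endpoints lie in $B(x,2L)$.

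A \emph{root} is an arc of span $K^m$. Taking children $m$ times turns a root $Q_0$ into a $K$-ary tree with $K^m$ non-overlapping leaves. A \emph{branch} is a sequence $Q_0,\dots,Q_m$ in which each arc is a child of the previous one. Along a branch we write $L_i=\|Q_i\|$ and $r_i=L_i/K$, and we let $U$ be the number of untamed arcs among $Q_0,\dots,Q_{m-1}$. Then
\begin{equation}\label{eq.spans}
1\le r_i\le L_{i+1}\le2r_i\le L_i/2\quad(0\le i<m),\qquad L_m=(1+K^{-2})^U .
\end{equation}

\subsection{Counting untamed arcs and skeletons}

A root is \emph{short} if its length is at most $N^{1+\alpha}$. We write $\Av$ for the uniform average over the branches of a given root.

\begin{lemma}\label{lem.untamed}
For large $N$, every short root satisfies $\Av U\le m/K$.
\end{lemma}

\begin{proof}
The length of the root is at least the sum of the spans of the leaves. By Jensen's inequality,
$$
K^m(1+K^{-2})^{\Av U}\le K^m\Av L_m\le N^{1+\alpha}\le(K^{m+2}/\kappa)^{1+\alpha}.
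$$
Since $\log(1+K^{-2})\ge\frac12K^{-2}$ and $\alpha=K^{-4}$, this gives $\Av U\le2mK^{-2}\log K+O_{K,\kappa}(1)\le m/K$.
\end{proof}

Let $a_i$ and $b_i$ be the points of $r_i\Z^2$ nearest to the initial and final points of $Q_i$, with ties broken by a fixed rule. The sequence $(L_i,a_i,b_i)_{0\le i\le m}$ is the \emph{skeleton} of the branch. It records which levels $i<m$ are tame, since these are the levels with $L_{i+1}=r_i$. At such a level,
\begin{equation}\label{eq.tube}
Q_i\text{ stays within distance }4r_i\text{ of }[a_i,b_i].
\end{equation}
At every level $i<m$ we have
\begin{equation}\label{eq.nested}
a_{i+1},\,b_{i+1}\in B(a_i,3L_i).
\end{equation}
Let $\mathcal S$ be the set of skeletons of all branches of all roots. It does not depend on the field.

\begin{lemma}\label{lem.count}
For large $N$, we have $|\mathcal S|\le K^{10m}$.
\end{lemma}

\begin{proof}
Since $N/r_0\le K^3/\kappa$, there are $O_{K,\kappa}(1)$ choices at level 0. Given level $i$, there are two choices for $L_{i+1}$. By \eqref{eq.nested} and $r_{i+1}\ge L_i/K^2$, there are then at most $(7K^2)^4$ choices for $(a_{i+1},b_{i+1})$. It remains to note that $2(7K^2)^4\le K^9$.
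\end{proof}

\section{Blocking the geodesics}\label{sec.geo}

\subsection{The probability that a rectangle is blocked}

For $z,u\in\Z^2$ with $\|u\|\ge2$, put $\rho=\lceil\|u\|\rceil$ and
$$
R(z,u)=\{z+su+tu^\perp:\ |s|\le2,\ |t|\le1\},\qquad D(z,u)=\Lambda(z,50\rho).
$$
We call $R=R(z,u)$ a \emph{gate}, with box $D=D(z,u)$, if $\|u\|\le N/1000$ and $D$ meets $[0,N]^2$. In that case $\Lambda(z,150\rho)\subseteq[-N/2,3N/2]^2$.

A \emph{crossing} of a rectangle $R(z,u)$ is an arc of a path in $\Z^2$ that stays in the rectangle and joins its two short sides. Crossings exist because $\|u\|\ge2$, and we let $W(R)>0$ be their least weight. A gate $R$ is \emph{blocked} if some lattice circuit $\Gamma\subseteq D$ has $R$ in its interior and satisfies $w(\Gamma)<W(R)$. Adding a constant to the field multiplies all weights by the same factor, so this event is determined by the increments of $\eta$ in $D$.

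\begin{prop}\label{prop.block}
There is $p=p(\gamma)>0$ such that every gate is blocked with probability at least $p$.
\end{prop}

\begin{proof}
Let $R_0=R(z,u)$ be the gate.

\medskip\noindent{\bf Step 1. A ring of congruent rectangles.}
Consider the square ring of 240 points $z'=z+ju+ku^\perp$, where $j,k\in\Z$ and $\max(|j|,|k|)=30$. At each of them place $R(z',u)$ and $R(z',u^\perp)$. Call these rectangles $R_1,\dots,R_M$, where $M=480$, and choose a lightest crossing of each.

Crossings of two perpendicular rectangles intersect if their centers are equal, or are consecutive on the ring. So the union of the chosen crossings contains a closed curve that follows the ring once around $z$, and this union avoids $R_0$. It therefore contains a lattice circuit $\Gamma$ with $R_0$ in its interior, and
\begin{equation}\label{eq.ring}
w(\Gamma)\le W(R_1)+\dots+W(R_M).
\end{equation}
For $0\le i\le M$, let $z_i$ be the center of $R_i$ and let $\Lambda_i=\Lambda(z_i,5\rho)$. Then $R_i\subseteq\Lambda(z_i,3\rho)$ and $\Lambda_i\subseteq D(z,u)$. Moreover, $\Lambda_0$ is disjoint from $\Lambda_1,\dots,\Lambda_M$.

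\medskip\noindent{\bf Step 2. Comparison of the local fields.}
Let $H_i$ be the harmonic extension of $\eta|_{\partial\Lambda_i}$ to $\Lambda_i$. Let $\widehat W_i$ be the least weight of a crossing of $R_i$ when $\eta$ is replaced by $\eta-H_i$. The pairs $(R_i,\Lambda_i)$ are images of one another under symmetries of $\Z^2$. By the Markov property, all the $\widehat W_i$ have the same law, and $\widehat W_0$ is independent of $(\widehat W_1,\dots,\widehat W_M)$. Choose a quantile $t$ with $\P(\widehat W_0>t)\le\frac1{2M}\le\P(\widehat W_0\ge t)$. Then
\begin{equation}\label{eq.quantile}
\P\Big(\max_{i\ge1}\widehat W_i\le\widehat W_0\Big)\ge\P\Big(\max_{i\ge1}\widehat W_i\le t\Big)\,\P(\widehat W_0\ge t)\ge\frac1{4M}.
\end{equation}

\medskip\noindent{\bf Step 3. The harmonic parts.}
By \eqref{eq.hm}, each value $H_i(y)$ with $y\in\Lambda(z_i,4\rho)$ is the average of $\eta$ under a probability measure on $\partial\Lambda_i$ with atoms at most $C/\rho$. For every $x'\in D(z,u)$,
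$$
\frac1\rho\sum_{x\in\partial\Lambda_i}\Big|\log\frac\rho{1+\|x-x'\|}\Big|\le C .
$$
So by \eqref{eq.green}, all variances and covariances of these values, for $0\le i\le M$, are within $C$ of $\frac2\pi\log(N/\rho)$. In particular $\E|H_i(y)-H_0(z)|\le C$. Harmonicity and \eqref{eq.hm} give
$$
Z:=\max_{0\le i\le M}\ \max_{x\in R_i}|H_i(x)-H_0(z)|\le\frac C\rho\sum_{i=0}^M\ \sum_{y\in\partial\Lambda(z_i,4\rho)}|H_i(y)-H_0(z)| .
$$
Hence $\E Z\le C$, and $\P(Z>A)\le\frac1{8M}$ for a universal constant $A$. Together with \eqref{eq.quantile}, this shows that with probability at least $\frac1{8M}$,
\begin{equation}\label{eq.compare}
W(R_i)\le e^{2\gamma A}\,W(R_0)\qquad\text{for all }1\le i\le M.
\end{equation}

\medskip\noindent{\bf Step 4. Raising the field on the gate.}
Put $\beta=2A+\gamma^{-1}\log(2M)$. Let $f$ equal $\beta$ on $\Lambda(z,3\rho)$, vanish outside $\Lambda(z,4\rho)$, and be $(\beta/\rho)$-Lipschitz. Then $\En(f)\le C\beta^2$. Adding $f$ to the field multiplies $W(R_0)$ by $2Me^{2\gamma A}$ and leaves $W(R_1),\dots,W(R_M)$ unchanged. So if $\eta$ satisfies \eqref{eq.compare}, then by \eqref{eq.ring} the gate is blocked for the field $\eta+f$. By \eqref{eq.CM}, we may take $p=(8M)^{-2}e^{-C\beta^2}$.
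\end{proof}

We say that an arc \emph{passes} a gate $R$ if it contains a crossing of $R$ and has both endpoints outside the box of $R$.

\begin{lemma}\label{lem.nopass}
No arc of a geodesic passes a blocked gate.
\end{lemma}

\begin{proof}
Suppose that an arc $Q$ of a geodesic does so. Let $X\subseteq Q$ be the crossing, $D$ the box, and $\Gamma$ the circuit, so that $w(\Gamma)<w(X)$. Some care is needed because $\Gamma$ may leave $S=[0,N]^2$.

The sets $X$ and $S\setminus D$ are connected, and $\Gamma\cap S$ separates them in $S$. A square has the classical Phragm\'en--Brouwer property: if a finite union of disjoint closed sets separates two points, then one of these sets does. Thus a single component $\Gamma'$ of $\Gamma\cap S$ separates $X$ from $S\setminus D$. It is a connected subgraph of $V_N$, and $Q$ visits a vertex of $\Gamma'$ before $X$ and another one after $X$. Replace the part of the geodesic between these vertices by a path in $\Gamma'$. This gives a path in $V_N$ that is lighter by at least $w(X)-w(\Gamma)>0$, a contradiction.
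\end{proof}

\subsection{Proof of Theorem~\ref{thm.geo}}

It remains to place gates along a skeleton.

\begin{lemma}\label{lem.gates}
To each skeleton in $\mathcal S$ with at least $m/2$ tame levels, one can assign at least $cKm$ gates with disjoint boxes, such that in every branch with this skeleton each of the gates is passed by one of the arcs $Q_i$.
\end{lemma}

\begin{proof}
Fix a tame level $i$. Write $r=r_i\ge1$, and let $\mathbf e$ be the unit vector in the direction of $b_i-a_i$. Since $\|b_i-a_i\|\ge(K-2)r$, we can mark at least $10^{-5}K+1$ points, spaced $10^4r$ apart, in the middle third of $[a_i,b_i]$. Let $u$ be a lattice point nearest to $20r\mathbf e$, so that $19r\le\|u\|\le21r$. For each marked point take a nearest lattice point $z$, and consider $R(z,u)$.

This rectangle is a gate, because $r\le N/K^2$ and $z$ is within distance $2r$ of $[0,N]^2$. Its box lies within distance $2000r$ of the marked point. So the boxes of level $i$ are at least $6000r$ apart, and they contain no endpoint of $Q_i$.

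We check that $Q_i$ contains a crossing of $R(z,u)$. The angle $\theta$ between $\mathbf e$ and $u$ is acute, with $\sin\theta\le\frac1{20}$. As $K$ is large, the endpoints of $Q_i$ lie on opposite sides of the strip $\{x:|(x-z)\cdot u|\le2\|u\|^2\}$. Hence some arc of $Q_i$ stays in the strip and joins its two sides. By \eqref{eq.tube}, a point of this arc has the form $z+t\mathbf e+v$ with $\|v\|\le5r$. Being in the strip forces $|t|\cos\theta\le47r$, so $|t|\le50r$. The distance from the point to the line $z+\R u$ is then at most $50r\sin\theta+5r<\|u\|$. Thus the arc is a crossing, and $Q_i$ passes the gate.

Finally we separate the levels. The boxes of level $j$ lie in $B(a_j,3L_j)$. By \eqref{eq.spans} and \eqref{eq.nested}, the boxes of all levels $j>i$ lie in $B(a_{i+1},6L_{i+1})=B(a_{i+1},6r)$. This disc meets at most one box of level $i$, and we discard the corresponding gate. After this has been done at every tame level, at least $10^{-5}Km/2$ gates remain, and their boxes are disjoint.
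\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.geo}]
Suppose that some geodesic belongs to $\mathcal P_{\kappa,\alpha}$. It is self-avoiding and contains a short root. By Lemma~\ref{lem.untamed}, some branch of this root has at least $m/2$ tame levels. By Lemmas~\ref{lem.nopass} and~\ref{lem.gates}, none of the gates assigned to its skeleton is blocked.

For a fixed skeleton, Propositions~\ref{prop.dec} and~\ref{prop.block} bound the probability of this last event by $(1-p)^{cKm/q}$. By Lemma~\ref{lem.count},
$$
\P\big(\text{some geodesic belongs to }\mathcal P_{\kappa,\alpha}\big)\le\Big(K^{10}(1-p)^{cK/q}\Big)^m .
$$
Choose $K=K(\gamma)$ so that $K^{10}(1-p)^{cK/q}\le\frac12$. Then $\alpha=K^{-4}$ depends only on $\gamma$, and for each $\kappa$ the bound tends to 0 as $N\to\infty$.
\end{proof}

\section{The field along a short path}\label{sec.field}

We use the same tree for Theorem~\ref{thm.field}. Along a branch, the value of the field at the leaf is essentially a sum of $m$ increments of local averages. A single union bound over skeletons will show that on a short root the mean size of an increment is $O(\sqrt{\log K})$. This suffices because $m\le\log N/\log K$.

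\subsection{Increments along a skeleton}

Let $h:\R^2\to\R$ be the bilinear interpolation of $\eta$, and let $g(z,r)$ be the mean of $h$ on $B(z,r)$. The interpolation of $f\in\mathcal H$ has Dirichlet integral at most $C\En(f)$. So \eqref{eq.var} gives, for every square-integrable vector field $F$,
\begin{equation}\label{eq.flow}
\Var\int\nabla h\cdot F\le C\int\|F\|^2 .
\end{equation}
Given a skeleton, let $o_i$ be the point of $L_i\Z^2$ nearest to $a_i$. It is within distance $L_i$ of the initial point of $Q_i$. Let $T_i$ be the set of points of $r_i\Z^2$ within distance $5r_i$ of $[a_i,b_i]$. Put $g_i=g(o_i,L_i)$, and for $0\le i<m$ and $z\in T_i$ put
$$
\Delta_i=g_{i+1}-g_i,\qquad\Delta_{i,z}=g(z,r_i)-g_i .
$$

\begin{prop}\label{prop.incr}
With probability tending to 1, every skeleton in $\mathcal S$ satisfies
\begin{equation}\label{eq.squares}
\sum_{i<m}\Delta_i^2\le Cm\log^2K\qquad\text{and}\qquad\frac1K\sum_{i<m}\sum_{z\in T_i}\Delta_{i,z}^2\le Cm\log K .
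\end{equation}
\end{prop}

\begin{proof}
Fix a skeleton. Each variable of level $i$ has the form $g(z,r)-g(o_i,L_i)$, with $r_i\le r\le2r_i$ and $\|z-o_i\|\le4L_i$. For $r\le s\le L_i$ let $z_s=z+(s-r)v$, where $v=(o_i-z)/(L_i-r)$. Then $\|v\|\le8$, so $B(z_s,s)\subseteq B(z,9s)$. Also
$$
\frac d{ds}\,g(z_s,s)=\frac1{\pi s^2}\int_{B(z_s,s)}\nabla h(x)\cdot\Big(v+\frac{x-z_s}s\Big)\,dx .
$$
Integrating in $s$, we write the variable as $\int\nabla h\cdot F$, where $F$ is deterministic and
$$
\|F(x)\|\le\frac{C\,\mathbf 1\{\|x-z\|\le9L_i\}}{r_i+\|x-z\|}.
$$
Let $F'$ be another such vector field, of level $j\ge i$ and with center $z'$. Then
\begin{equation}\label{eq.gram}
\int\|F\|\,\|F'\|\le
\begin{cases}
C\log\dfrac{20L_i}{r_i+\|z-z'\|}&\text{if }j=i,\\[2mm]
CL_j/r_i\le C2^{i-j}&\text{if }j>i.
\end{cases}
\end{equation}
The first bound is a direct integration. The second follows from $\sup\|F\|\le C/r_i$, from $\int\|F'\|\le CL_j$, and from \eqref{eq.spans}.

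By \eqref{eq.flow}, the covariance matrix of a family of our variables is at most $C$ times the Gram matrix of their vector fields, as a quadratic form. The largest eigenvalue of the Gram matrix is at most its largest absolute row sum. For the family $(\Delta_i)$, the row sums are at most $C\log K$ by \eqref{eq.gram}. For the family $(\Delta_{i,z})$, note that $|T_i|\le CK$, and that a disc of radius $kr_i$ with $k\ge1$ contains at most $Ck$ points of $T_i$. So the row sums are at most
$$
C\sum_{k=1}^{|T_i|}\log\frac{CK}k+CK\sum_{j\ne i}2^{-|i-j|}\le CK .
$$
Therefore the covariance matrices of $(\Delta_i)$ and $(K^{-1/2}\Delta_{i,z})$ have largest eigenvalues at most $C\log K$ and $C$, respectively. Both have trace at most $Cm\log K$.

Let $X$ be a centered Gaussian vector whose covariance matrix has trace $\tau$ and eigenvalues $\lambda_k\le\lambda$. Then
$$
\E e^{\|X\|^2/(4\lambda)}=\prod_k\Big(1-\frac{\lambda_k}{2\lambda}\Big)^{-1/2}\le e^{\tau/(2\lambda)},\qquad\text{so}\qquad\P\big(\|X\|^2>2\tau+4\lambda t\big)\le e^{-t}.
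$$
Taking $t=11m\log K$, we see that \eqref{eq.squares} fails for our skeleton with probability at most $2K^{-11m}$. Lemma~\ref{lem.count} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.field}}

For a branch, let $\zeta$ be the first lattice point on its leaf $Q_m$. A leaf has length at least 1, so $\zeta$ exists and is not the final point of the leaf. In particular, non-overlapping leaves give different vertices. We claim that with probability tending to 1, every short root satisfies
\begin{equation}\label{eq.claim}
\Av|\eta(\zeta)|\le\frac{C\log N}{\sqrt{\log K}} .
\end{equation}

Assume this, and choose $K=K(\delta)$ with $2C/\sqrt{\log K}\le15\sqrt\delta$. By Markov's inequality, at least half of the $K^m$ branches of each short root have $|\eta(\zeta)|\le15\sqrt\delta\log N$. Let $P\in\mathcal P_{\kappa,\alpha}$. After erasing loops we may assume that $P$ is self-avoiding. It has $d=\lfloor\kappa N/K^m\rfloor$ radial pieces of span $K^m$, all of which are short roots. They supply at least $dK^m/2\ge\kappa N/4$ different vertices of the required kind, which proves the theorem.

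It remains to prove \eqref{eq.claim}. We write
$$
\eta(\zeta)=g_0+\sum_{i<m}\Delta_i+\big(\eta(\zeta)-g_m\big)
$$
and bound the three terms.

Over all skeletons there are only $O_{K,\kappa}(1)$ different variables $g_0$, and each has variance at most $C\log N$ by \eqref{eq.green}. So with probability tending to 1, they all satisfy $|g_0|\le K^{-1}\log N$.

Next, $L_m\le e^{m/K^2}\le N^{1/K^2}$ by \eqref{eq.spans}. Hence $g_m$ is a convex combination of values $\eta(y)$ with $\|y-\zeta\|\le5N^{1/K^2}$. If $x,y\in V_{2N}$ are this close, then \eqref{eq.green} gives $\Var(\eta(x)-\eta(y))\le2K^{-2}\log N$, and so
$$
\P\big(|\eta(x)-\eta(y)|>5K^{-1}\log N\big)\le2N^{-6}.
$$
There are at most $CN^4$ pairs. So with probability tending to 1, all branches satisfy $|\eta(\zeta)-g_m|\le5K^{-1}\log N$.

For the middle term, suppose that \eqref{eq.squares} holds for all skeletons, and fix a short root. By the Cauchy--Schwarz inequality and Lemma~\ref{lem.untamed},
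$$
\Av\sum_{i\text{ untamed}}|\Delta_i|\le(\Av U)^{1/2}\Big(\Av\sum_{i<m}\Delta_i^2\Big)^{1/2}\le\frac{Cm\log K}{\sqrt K}.
$$
Now condition a uniformly chosen branch on $Q_0,\dots,Q_i$, and suppose that $Q_i$ is tame. Then $Q_{i+1}$ is uniform among the $K$ radial pieces of $Q_i$, and $L_{i+1}=r_i$. By \eqref{eq.tube} we have $o_{i+1}\in T_i$, and $\Delta_i=\Delta_{i,o_{i+1}}$. The pieces start at distances $0,r_i,2r_i,\dots$ from the initial point of $Q_i$, so at most three of them give the same point $o_{i+1}$. The conditional mean of $\Delta_i^2$ is therefore at most $\frac3K\sum_{z\in T_i}\Delta_{i,z}^2$. It follows from \eqref{eq.squares} that
$$
\Av\sum_{i\text{ tame}}|\Delta_i|\le\sqrt m\,\Big(\Av\frac3K\sum_{i<m}\sum_{z\in T_i}\Delta_{i,z}^2\Big)^{1/2}\le Cm\sqrt{\log K}.
$$
Adding these bounds and using $m\log K\le\log N$, we obtain \eqref{eq.claim}. \qed

\begin{thebibliography}{99}

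\bibitem{AB} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{CC} C.~Cardoso-Perell\'o and A.~Contreras-Hip. Improved bounds for the Hausdorff dimension of Liouville quantum gravity. Preprint, arXiv:2612.08222.

\bibitem{CDP} W.-K.~Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689.

\bibitem{DD} J.~Ding and A.~Dunlap. Liouville first-passage percolation: subsequential scaling limits at high temperature. \emph{Ann. Probab.} 47 (2019), 690--742.

\bibitem{DG} J.~Ding and S.~Goswami. Upper bounds on Liouville first-passage percolation and Watabiki's prediction. \emph{Comm. Pure Appl. Math.} 72 (2019), 2331--2384.

\bibitem{DZ} J.~Ding and F.~Zhang. Liouville first passage percolation: geodesic length exponent is strictly larger than 1 at high temperatures. \emph{Probab. Theory Related Fields} 174 (2019), 335--367.

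\bibitem{FG} Z.~Fan and S.~Goswami. Roughness of geodesics in Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024), 2194--2210.

\bibitem{GZ} Y.~Gao and F.~Zhang. On the chemical distance exponent for the two-sided level-set of the 2D Gaussian free field. arXiv:2011.04955.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{MQ} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177 (2020), 677--709.

\end{thebibliography}

\end{document}
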